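\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath,amssymb,esint}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\F}{\mathcal F}
\newcommand{\eps}{\varepsilon}
\newcommand{\Om}{\Omega}
\newcommand{\I}{\mathrm{I}}
\newcommand{\II}{\mathrm{II}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title[$p$-harmonious functions by contraction]
{On $p$-harmonious functions and the contraction principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the operator defining $p$-harmonious functions is a strict
contraction once the supremum norm is given an explicit weight. The
existence, uniqueness and measurability theorem of Luiro, Parviainen and
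Saksman then follows from Banach's fixed point theorem, with a geometric
rate of convergence. The same weight identifies the value of the
tug-of-war game with noise.
\end{abstract}

\maketitle

\section{Introduction}

Tug-of-war games give a probabilistic approach to equations of
$p$-Laplace type \cite{PSSW,PS}. For the tug-of-war with noise studied in
\cite{MPR}, the link between the game and the equation is the dynamic
programming principle (DPP)
\begin{equation}\label{eq:dpp}
u(x)=\frac{\alpha}{2}\sup_{B_\eps(x)}u+\frac{\alpha}{2}\inf_{B_\eps(x)}u
+\beta\fint_{B_\eps(x)}u\,dy,
\end{equation}
where $\alpha\ge0$, $\beta>0$ and $\alpha+\beta=1$. The three terms
record a move by the maximizing player, a move by the minimizing player,
and a random move. Luiro, Parviainen and Saksman \cite{LPS} proved that
in a bounded domain \eqref{eq:dpp} has exactly one bounded Borel solution
with given bounded Borel boundary values, and that iterating the
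right-hand side produces this solution as a uniform limit.

The aim of this note is to derive their theorem from a single inequality,
\eqref{eq:weight} below. Theorems \ref{th:main} and \ref{th:comparison}
contain Theorem 2.1, Theorem 2.2 and Corollary 2.3 of \cite{LPS}, and add
a rate of convergence. In Section \ref{sec:game} the same inequality
shows that the solution is the value of the game. The only result we
quote is the contraction principle.

The proof in \cite{LPS} has four steps. A monotone iteration gives a
pointwise limit. An argument by contradiction shows that the convergence
is uniform. Uniqueness is proved separately, by showing that the
difference of two solutions attains its supremum and that the set where
it does so spreads to the boundary. Finally, a general iteration is
squeezed between two monotone ones. The same approach to existence is
taken in \cite{Pa,Ru}, and monotone iteration is used for a related
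operator in \cite{Le}. Other routes to equations of this kind are
Perron's method with strict supersolutions \cite{LS} and a compactness
argument for nonexpansive operators \cite{AL}.

We replace all four steps by a change of norm. The right-hand side of
\eqref{eq:dpp} is in general only nonexpansive in the supremum norm, but
it is a strict contraction when errors are measured relative to a
function $w=1-h$, where $h$ is a steep exponential. Indeed, averaging
over a ball multiplies $h$ by a factor as large as we like. Hence the
last term of \eqref{eq:dpp} gives a gain even if the other two terms are
estimated trivially.

The ingredients are classical. Exponentially weighted norms go back to
Bielecki \cite{Bi}, and exponential barriers are standard in the maximum
principle \cite[Chapter 3]{GT}; a discrete one appears in
\cite[Section 5]{LS}. In Markov decision theory it is well known that
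termination under all policies leads to a contraction in a weighted
supremum norm, see \cite{Ve,We,BT}, and \cite{PB} for games. Our
contribution is to apply this idea to \eqref{eq:dpp}, with a weight that
can be checked in one line. We are not aware of an earlier proof of the
theorem along these lines.

As for the name, solutions of \eqref{eq:dpp} are called $p$-harmonious
because, for $\alpha=(p-2)/(p+n)$ and $2\le p<\infty$, they approximate
$p$-harmonic functions as $\eps\to0$, see \cite{MPR}. Here $\eps$ is
fixed, and our contraction factor is exponentially close to $1$ when
$\eps$ is small. As in \cite{LPS}, the assumption $\beta>0$ is essential
to the proof.

\section{Existence and uniqueness}

Fix a bounded domain $\Om\subset\R^n$ and $\eps>0$, and write
\[
\Om_\eps=\{x\in\R^n:\dist(x,\Om)\le\eps\},\qquad
\Gamma_\eps=\Om_\eps\setminus\Om .
\]
All balls are open, and $\fint$ denotes the mean with respect to Lebesgue
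measure. Let $\F$ be the space of bounded Borel functions on $\Om_\eps$.
For $u\in\F$, let $Tu(x)$ be the right-hand side of \eqref{eq:dpp} if
$x\in\Om$, and let $Tu=u$ on $\Gamma_\eps$. We call $u\in\F$
\emph{$p$-harmonious} if $Tu=u$.

As noted in \cite{LPS}, $T$ maps $\F$ into itself. Indeed, a point of
$B_\eps(x)$ belongs to $B_\eps(x')$ for all $x'$ near $x$, so the
supremum in \eqref{eq:dpp} is lower semicontinuous in $x\in\Om$ and the
infimum is upper semicontinuous. The mean is continuous because $u$ is
bounded. Thus $Tu$ is Borel, and clearly
$\|Tu\|_\infty\le\|u\|_\infty$.

\subsection{Existence via contraction}

Choose $\lambda>0$ so large that
\begin{equation}\label{eq:lambda}
\beta\fint_{B_\eps(0)}e^{\lambda y\cdot e_1}\,dy\ge2 .
\end{equation}
This is possible since the integrand is at least $e^{\lambda\eps/2}$ on
the cap $\{y\in B_\eps(0):y\cdot e_1>\eps/2\}$. Take $R$ such that
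$x\cdot e_1<R$ on $\Om_\eps$, and set
\[
h(x)=e^{\lambda(x\cdot e_1-R)},\qquad w=1-h,\qquad
\kappa=\min_{\Om_\eps}w,\qquad \theta=\max_{\Om_\eps}w .
\]
As $\Om_\eps$ is compact, $0<\kappa\le\theta<1$. Translating
\eqref{eq:lambda} gives $\beta\fint_{B_\eps(x)}h\,dy\ge2h(x)$. Therefore,
for every $x\in\Om$,
\begin{equation}\label{eq:weight}
\alpha+\beta\fint_{B_\eps(x)}w\,dy\;\le\;1-2h(x)\;\le\;w(x)^2
\;\le\;\theta\,w(x).
\end{equation}

\begin{lemma}\label{le:key}
Let $u,v\in\F$ and $M\ge0$. If $u\le v+Mw$ in $\Om_\eps$, then
$Tu\le Tv+\theta Mw$ in $\Om$.
\end{lemma}

\begin{proof}
Use $u\le v+M$ in the supremum and the infimum, and $u\le v+Mw$ in the
mean. By \eqref{eq:weight}, for $x\in\Om$,
\[
Tu(x)-Tv(x)\le M\Big(\alpha+\beta\fint_{B_\eps(x)}w\,dy\Big)
\le\theta Mw(x).\qedhere
\]
\end{proof}

\begin{theorem}\label{th:main}
For every bounded Borel function $F:\Gamma_\eps\to\R$ there is a unique
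$p$-harmonious function $u\in\F$ with $u=F$ on $\Gamma_\eps$. For any
$u_0\in\F$ with $u_0=F$ on $\Gamma_\eps$, the iterates $u_{j+1}=Tu_j$
converge to $u$ uniformly, and
\[
\|u_j-u\|_\infty\le\kappa^{-1}\theta^{\,j}\,\|u_0-u\|_\infty .
\]
\end{theorem}

\begin{proof}
The norm $\|f\|_w=\sup_{\Om_\eps}|f|/w$ satisfies
$\|f\|_\infty\le\|f\|_w\le\kappa^{-1}\|f\|_\infty$. Uniform limits of
Borel functions are Borel, so the nonempty set
$X=\{v\in\F:v=F\text{ on }\Gamma_\eps\}$ is complete in this norm, and
$T$ maps $X$ into itself. Let $v,v'\in X$. Then $Tv=Tv'$ on
$\Gamma_\eps$, and Lemma \ref{le:key}, applied in both directions with
$M=\|v-v'\|_w$, gives
\[
\|Tv-Tv'\|_w\le\theta\,\|v-v'\|_w .
\]
By Banach's fixed point theorem $T$ has exactly one fixed point $u\in X$,
and $\|u_j-u\|_w\le\theta^{\,j}\|u_0-u\|_w$.
\end{proof}

\subsection{Dependence on the boundary values}

The lemma also yields the comparison principle.

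\begin{theorem}\label{th:comparison}
If $u$ and $u'$ are $p$-harmonious with boundary values $g$ and $g'$,
then $u'-u\le\sup_{\Gamma_\eps}(g'-g)$ in $\Om$. Consequently,
\[
\sup_\Om|u'-u|\le\sup_{\Gamma_\eps}|g'-g| .
\]
\end{theorem}

\begin{proof}
The function $v=u+\sup_{\Gamma_\eps}(g'-g)$ is $p$-harmonious, and
$u'\le v$ on $\Gamma_\eps$. Let $M=\|(u'-v)^+\|_w$. By Lemma
\ref{le:key}, $u'\le v+\theta Mw$ in $\Om$, and this holds trivially on
$\Gamma_\eps$. Hence $M\le\theta M$, that is, $M=0$. The second claim
follows by exchanging $u$ and $u'$.
\end{proof}

This completes the proof of the existence and uniqueness results of
\cite{LPS}.

\begin{remark}
Let $a:\Om\to[0,1]$ and $f:\Om\to\R$ be bounded Borel functions. Lemma
\ref{le:key} remains true if $Tu$ is replaced in $\Om$ by $a\,Tu+f$, and
therefore so does Theorem \ref{th:main}. This covers running payoffs as
in \cite{Ru}, and bounded Borel solutions of the DPP modified near the
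boundary in \cite[Section 4]{LPS}.
\end{remark}

\section{The value of the tug-of-war with noise}\label{sec:game}

We now recover Theorem 3.2 and Corollary 3.3 of \cite{LPS}. Let the
tosses $c_1,c_2,\ldots$ take the values $0,1,2$ with probabilities
$\alpha/2,\alpha/2,\beta$, let $\xi_1,\xi_2,\ldots$ be uniformly
distributed in $B_\eps(0)$, and let all these variables be independent.
A token starts at $x_0\in\Om$, and the history after $k$ rounds is
$H_k=(x_0,(c_1,x_1),\ldots,(c_k,x_k))$. A strategy assigns a point of
$B_\eps(x_k)$, in a Borel way, to each history with $x_k\in\Om$.

Suppose that Players I and II use strategies $S_\I$ and $S_\II$. If
$x_k\in\Om$, then $x_{k+1}$ equals $S_\I(H_k)$, $S_\II(H_k)$ or
$x_k+\xi_{k+1}$, according as $c_{k+1}$ is $0$, $1$ or $2$. From the
first time $\tau$ at which the token is in $\Gamma_\eps$ it stays put,
and Player I receives $F(x_\tau)$ from Player II. Thus for
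$\varphi\in\F$ we have, on the event $\{\tau>k\}$,
\begin{equation}\label{eq:step}
\E[\varphi(x_{k+1})\mid H_k]
=\frac\alpha2\varphi(S_\I(H_k))+\frac\alpha2\varphi(S_\II(H_k))
+\beta\fint_{B_\eps(x_k)}\varphi\,dy .
\end{equation}

\subsection{Measurable strategies}

The next lemma is \cite[Lemma 3.1]{LPS}. We keep the countable set used
there, and choose its first suitable point instead of invoking a
selection theorem.

\begin{lemma}\label{le:select}
For $u\in\F$ and $\delta>0$ there is a Borel map $S:\Om\to\Om_\eps$ with
$S(x)\in B_\eps(x)$ and $u(S(x))<\inf_{B_\eps(x)}u+\delta$ for all
$x\in\Om$.
\end{lemma}

\begin{proof}
In each ball $B\subset\Om_\eps$ with rational center and radius, pick a
point $y_B$ with $u(y_B)<\inf_Bu+\delta/2$. List these points as
$y_1,y_2,\ldots$. The Borel sets
\[
A_i=\Big\{x\in\Om:\ |x-y_i|<\eps,\ \
u(y_i)<\inf_{B_\eps(x)}u+\delta\Big\}
\]
cover $\Om$. Indeed, given $x\in\Om$, take $y\in B_\eps(x)$ with
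$u(y)<\inf_{B_\eps(x)}u+\delta/2$ and a rational ball $B$ with
$y\in B\subset B_\eps(x)$; then $u(y_B)<u(y)+\delta/2$. Put $S(x)=y_i$,
where $i$ is the least index with $x\in A_i$.
\end{proof}

\subsection{Identification of the value}

The weight bounds the duration of the game, whatever the players do.

\begin{lemma}\label{le:time}
For all strategies, $\E[\tau]\le K:=\big((1-\theta)\kappa\big)^{-1}$.
\end{lemma}

\begin{proof}
By \eqref{eq:step}, \eqref{eq:weight} and $\kappa\le w\le1$, on
$\{\tau>k\}$ we have
\[
\E[w(x_{k+1})\mid H_k]\le\theta w(x_k)\le w(x_k)-1/K .
\]
Off this event $x_{k+1}=x_k$. Hence
$\Prob(\tau>k)\le K\big(\E[w(x_k)]-\E[w(x_{k+1})]\big)$, and we sum over
$k\ge0$.
\end{proof}

In particular the game ends almost surely, and we may define
\[
u_\I(x_0)=\sup_{S_\I}\inf_{S_\II}\E[F(x_\tau)],\qquad
u_\II(x_0)=\inf_{S_\II}\sup_{S_\I}\E[F(x_\tau)] .
\]

\begin{theorem}\label{th:value}
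Let $u$ be the function of Theorem \ref{th:main}. Then $u_\I=u_\II=u$ in
$\Om$. This remains true if the players are restricted to any class of
strategies containing those that depend only on the current position.
\end{theorem}

\begin{proof}
As in \cite{LPS}, we let Player II nearly minimize $u$. Thanks to Lemma
\ref{le:time}, the tolerance can be the same in every round. Fix
$\delta>0$, let $S_\II(H_k)=S(x_k)$ with $S$ from Lemma \ref{le:select},
and let $S_\I$ be arbitrary. By \eqref{eq:step}, on $\{\tau>k\}$,
\[
\E[u(x_{k+1})\mid H_k]\le Tu(x_k)+\delta=u(x_k)+\delta .
\]
Taking expectations and summing, we obtain for every $N$
\[
\E[u(x_N)]\le u(x_0)+\delta\sum_{k<N}\Prob(\tau>k)\le u(x_0)+K\delta .
\]
Since $u$ is bounded and $u(x_N)\to F(x_\tau)$ almost surely,
$\E[F(x_\tau)]\le u(x_0)+K\delta$. Thus $u_\II\le u$. The same argument
for $-u$ and $-F$, with the roles of the players exchanged, gives
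$u_\I\ge u$, and $u_\I\le u_\II$ always holds. Both strategies that we
selected depend only on the current position, which proves the last
claim.
\end{proof}

\end{document}
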